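\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\newcommand{\ps}[1]{\langle #1\rangle}

\title{Solutions of the Dirac-Fock equations for all subcritical atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Dirac-Fock equations of an atom with nuclear charge $Z$ and $N<Z+1$ electrons have infinitely many solutions with orbital energies in $(0,1)$, whenever $\alpha Z<1$ and $\alpha\leq1/137$. For the physical value of the fine structure constant $\alpha$ this allows every $Z\leq137$, which is the whole range in which the Dirac-Coulomb operator has a distinguished self-adjoint extension. The best previous result, due to Paturel, stops at $Z=124$. The proof uses a splitting of the one-electron space adapted to the Coulomb singularity, together with the quadratic form obtained by maximizing over the negative component.
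\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

The Dirac-Fock equations are the basic mean-field model for heavy atoms. They ask for $N$ orthonormal spinors such that
\begin{equation}\label{eq:DF}\tag{DF}
(D_0+V+\alpha W_\gamma)\psi_i=\eps_i\psi_i,\qquad \gamma=\sum_{i=1}^N|\psi_i\rangle\langle\psi_i|,\qquad 0<\eps_1\leq\dots\leq\eps_N<1 .
\end{equation}
Here $D_0$ is the free Dirac operator, $V$ is the potential of the nucleus, and $W_\gamma$ is the direct minus the exchange potential. The energy is unbounded in both directions, so solutions have to be found as saddle points of infinite Morse index.

For a point nucleus, $V=-\alpha Z/|x|$, the linear operator $D_0+V$ has a distinguished self-adjoint extension as long as $\alpha Z\leq1$. Since $1/\alpha\simeq137.04$, it is natural to expect solutions of \eqref{eq:DF} for all $N\leq Z\leq137$. Esteban and S\'er\'e \cite{ES99} constructed infinitely many solutions when $N<Z+1$ and $\alpha\max(Z,3N-1)<\nu_T$, where
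$$\nu_T=\frac{2}{\pi/2+2/\pi}\simeq0.906 .$$
Paturel \cite{Pat00} relaxed this to $\alpha\max(Z,N)<\nu_T$, that is, to $N\leq Z\leq124$. To our knowledge this range has not been improved since; see \cite[Thm.~23]{ELS08} and the discussion in \cite[Sec.~2.2]{FLT20}. Later works \cite{ES01,HS07,Ser23,Men23} deal with the finer question of ground states, under smallness assumptions which exclude heavy neutral atoms. Fournais, Lewin and Triay \cite{FLT20} expect the theory to extend to $\alpha Z<1$. For the model without exchange, their results and the recent theorem of Ammari and Qiu \cite{AQ26} show that the mean-field operator keeps a spectral gap when $\alpha\max(Z,N)<1$. This does not by itself produce solutions.

The number $\nu_T$ is the sharp constant in an inequality of Tix \cite{Tix98} and Burenkov-Evans \cite{BE98}. Below it, the mean-field operator is positive on the positive spectral subspace of $D_0$ and negative on the negative one. Above it, both properties are lost. The first one fails because of the nucleus. The second one fails because the $N$ electrons could concentrate near one point, which may lie anywhere in space.

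In the linear problem the constant $\nu_T$ can be bypassed. Following \cite{DES00,EL07}, Esteban, Lewin and S\'er\'e \cite{ELS19} maximize the energy over the lower spinor and study the resulting quadratic form for the upper spinor. They show that this form controls the eigenvalues up to the critical coupling, in spaces which do not depend on $V$, and that the critical behavior is confined to the sector of total angular momentum $1/2$.

In this paper we bring this idea to the nonlinear problem, and we prove that \eqref{eq:DF} has infinitely many solutions under the conditions
$$\boxed{\alpha Z<1,\qquad N<Z+1,\qquad \alpha\leq1/137.}$$
We modify the free splitting in the sector of angular momentum $1/2$, which restores positivity up to $\alpha Z=1$. We truncate the repulsion between the electrons, which restores negativity. The reduced quadratic form of the new splitting then shows that the truncation is inactive at solutions. It also provides the compactness of a Galerkin scheme.

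Section~\ref{sec:linear} contains the statements about the splitting and the reduced form, and Section~\ref{sec:main} contains the main theorem. The proofs occupy Sections~\ref{sec:proof-main}--\ref{sec:proof-q} and the two appendices.

\section{A splitting for subcritical mean-field operators}\label{sec:linear}

\subsection{The Dirac-Coulomb operator}
We take $\hbar=m=c=1$ and work in $\gH=L^2(\R^3,\C^4)$, with
$$D_0=\begin{pmatrix}1&-i\sigma\cdot\nabla\\-i\sigma\cdot\nabla&-1\end{pmatrix},\qquad X=H^{1/2}(\R^3,\C^4),\qquad \|\psi\|_X^2=\ps{\psi,|D_0|\psi}.$$
We write $A(u,v)$ for the sesquilinear form of an operator $A$ on $X$, and $A[u]=A(u,u)$. We set $p=-i\nabla$. Hardy's inequality $|x|^{-2}\leq4p^2$ and Kato's inequality $|x|^{-1}\leq\frac\pi2|p|$ will be used freely.

Throughout the paper $N\geq1$ is an integer, $Z>0$, and
\begin{equation}\label{eq:hyp}
0<\alpha\leq\frac1{137},\qquad \kappa:=\alpha Z<1,\qquad N<Z+1,\qquad V=-\kappa\,\mu*\frac1{|x|},
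\end{equation}
where $\mu$ is a radial probability measure supported in $\{|x|\leq1/8\}$. The main example is the point nucleus $\mu=\delta_0$. The radius $1/8$ is about $48$ fm, so the usual uniformly charged nuclei are covered too. By Newton's theorem, $-\kappa/|x|\leq V\leq0$, and $V=-\kappa/|x|$ for $|x|\geq1/8$.

We use the following facts from \cite[Thms.~1.1 and~2.2, Sec.~6]{ELS19}. The operator $D_0+V$ has a unique self-adjoint extension $D_V$ with $\cD(D_V)\subset X$, and it is represented by the form sum $D_0+V$ on $X$. Its essential spectrum is $\R\setminus(-1,1)$. Its eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$ in the gap are positive and are given by a min-max formula in a space independent of $V$. (We set $\lambda_k=1$ if there are fewer than $k$ of them.) In particular they are not smaller than those of the point nucleus. In Appendix~\ref{app:sum} we deduce from this that
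\begin{equation}\label{eq:sum}
\alpha\sum_{k=1}^N(1-\lambda_k^2)\leq0.095\,\kappa^2 .
\end{equation}

\subsection{The truncated repulsion}
Let $h$ be a self-adjoint operator of finite rank with range in $X$, and let $\rho_h(x)=\tr_{\C^4}h(x,x)$. We set
$$U_h=\rho_h*\frac1{|x|},\qquad W_h=U_h-\frac{h(x,y)}{|x-y|},\qquad Q(h,h')=\tr(W_hh').$$
The bilinear form $Q$ is symmetric, and
$$Q(h):=Q(h,h)=\iint\frac{\rho_h(x)\rho_h(y)-|h(x,y)|^2}{|x-y|}\,dx\,dy .$$
Let $\cP_N$ be the set of orthogonal projectors of rank $N$ with range in $X$. If $\gamma=\sum_i|\psi_i\rangle\langle\psi_i|\in\cP_N$, then $W_\gamma=\sum_iW_{\psi_i}$, with an obvious notation. Each term satisfies $0\leq W_{\psi_i}\leq U_{\psi_i}$, hence
\begin{equation}\label{eq:W}
0\leq W_\gamma\leq U_\gamma\leq\frac\pi2\sum_i\|\psi_i\|_X^2 .
\end{equation}
The Dirac-Fock energy is $\tr(D_V\gamma)+\frac\alpha2Q(\gamma)$. We fix a smooth non-increasing function $\theta:[0,\infty)\to(0,1]$ such that
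\begin{equation}\label{eq:theta}
\min\Big(1,\frac{2Z^2}{9s}\Big)\leq\theta(s)\leq\frac{Z}{2\sqrt s}\qquad\text{for all }s>0 .
\end{equation}
In particular $\theta=1$ on $[0,2Z^2/9]$. The truncated energy and its mean-field operator are
$$\cE(\gamma)=\tr(D_V\gamma)+\frac\alpha2\int_0^{Q(\gamma)}\theta(s)\,ds,\qquad H_\gamma=D_V+G_\gamma,\qquad G_\gamma=\alpha\,\theta(Q(\gamma))\,W_\gamma .$$

\begin{lemma}[Size of the truncated repulsion]\label{lem:G}
For all $\gamma\in\cP_N$ and $f\in X$,
\begin{equation}\label{eq:G1}
G_\gamma[f]\leq0.41\,\|f\|_X^2,\qquad G_\gamma[f]\leq0.283\,\big(\|f\|^2+\|f\|_X^2\big).
\end{equation}
If $|f|$ is radial, then in addition
\begin{equation}\label{eq:G2}
G_\gamma[f]\leq\int g(|x|)\,|f|^2,\qquad g(r):=\min\Big(\frac{\alpha N}r,\ \frac\alpha r+\frac{\kappa}{\sqrt{2r}}\Big).
\end{equation}
\end{lemma}

\subsection{The splitting}
The next statement takes the place of Tix's inequality. The projectors in it do not depend on $\gamma$.

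\begin{thm}[A splitting with definite blocks]\label{thm:split}
There are orthogonal projectors $P^+$ and $P^-=1-P^+$ on $\gH$, both bounded on $X$, and a constant $c>0$, with the following property. Let $X^\pm=P^\pm X$ and $\eta=0.55$. For all $\gamma\in\cP_N$, $\phi\in X^+$ and $\chi\in X^-$,
\begin{itemize}
\item[(a)] $D_V[\phi]\geq c\|\phi\|_X^2$;
\item[(b)] $H_\gamma[\chi]\leq-c\|\chi\|_X^2$;
\item[(c)] $G_\gamma[\chi]\leq\eta\,(1-D_V)[\chi]$.
\end{itemize}
\end{thm}

We write $\psi^\pm=P^\pm\psi$ and $J=P^+-P^-$. Since $G_\gamma\geq0$, properties (a) and (b) give
\begin{equation}\label{eq:cone}
\Re H_\gamma(J\psi,\psi)=H_\gamma[\psi^+]-H_\gamma[\psi^-]\geq\frac c2\|\psi\|_X^2 .
\end{equation}
The same inequality holds for $D_V$ in place of $H_\gamma$.

\subsection{The reduced quadratic form}
By (b), the form $1-D_V$ is coercive on $X^-$. For $\phi\in X^+$ we can therefore define
$$q(\phi):=\max_{\chi\in X^-}(D_V-1)[\phi+\chi]=(D_V-1)[L\phi].$$
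The maximizer $L\phi\in\phi+X^-$ is unique, and $L:X^+\to X$ is a bounded linear map. The form $q$ is the analogue, for our splitting and at the energy $\lambda=1$, of the form $q_\lambda$ studied in \cite{ELS19}. It is bounded on $X^+$. Taking $\chi=0$ gives
\begin{equation}\label{eq:garding}
q(\phi)\geq c\|\phi\|_X^2-\|\phi\|^2 .
\end{equation}

\begin{thm}[Min-max levels of $q$]\label{thm:q}
Every $k$-dimensional subspace of $X^+$ contains a vector $\phi\neq0$ such that
$$q(\phi)\geq-(1-\lambda_k^2)\|\phi\|^2.$$
Moreover, for each $\delta>0$ there are $c_\delta>0$ and a closed subspace $X^+_\delta\subset X^+$ of finite codimension such that
\begin{equation}\label{eq:qdelta}
q(\phi)+\delta\|\phi\|^2\geq c_\delta\|\phi\|_X^2\qquad\text{for all }\phi\in X^+_\delta .
\end{equation}
\end{thm}

The link with the nonlinear problem is an identity. For $\psi\in X$, let $\xi=\psi-L\psi^+\in X^-$ and $R\psi=L\psi^+-\xi$. For any real $\eps$ we have
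$\Re(H_\gamma-\eps)(R\psi,\psi)=(H_\gamma-\eps)[L\psi^+]-(H_\gamma-\eps)[\xi]$, that is,
\begin{equation}\label{eq:key}
\boxed{\Re(H_\gamma-\eps)(R\psi,\psi)=q(\psi^+)+(1-\eps)\|L\psi^+\|^2+G_\gamma[L\psi^+]+(\eps-H_\gamma)[\xi].}
\end{equation}

\begin{cor}[The truncation is inactive]\label{cor:apriori}
Let $\gamma=\sum_i|\psi_i\rangle\langle\psi_i|\in\cP_N$ be such that $H_\gamma\psi_i=\eps_i\psi_i$ in $X'$, with $0<\eps_i\leq1$. Then $Q(\gamma)<2Z^2/9$. In particular $G_\gamma=\alpha W_\gamma$.
\end{cor}

\begin{proof}
Take $(\psi,\eps)=(\psi_i,\eps_i)$ in \eqref{eq:key}, so that the left side vanishes. By (b) and (c),
$$(\eps-H_\gamma)[\xi]\geq\eps\,(1-H_\gamma)[\xi]\geq\eps\,(\eta^{-1}-1)\,G_\gamma[\xi].$$
The Cauchy-Schwarz inequality gives
$(1-\eta)G_\gamma[\psi]\leq G_\gamma[L\psi^+]+(\eta^{-1}-1)G_\gamma[\xi]$. Finally, $\|L\psi^+\|^2\geq\|\psi^+\|^2\geq-q(\psi^+)$ by \eqref{eq:garding}. Hence
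$$\eps(1-\eta)\,G_\gamma[\psi]\leq-q(\psi^+)-(1-\eps)\|L\psi^+\|^2\leq-\eps\,q(\psi^+).$$
We divide by $\eps$ and sum over $i$. The operator $\sum_i|\psi_i^+\rangle\langle\psi_i^+|=P^+\gamma P^+$ lies between $0$ and $1$, and its range is contained in an $N$-dimensional space $F\subset X^+$. By Theorem~\ref{thm:q}, the $k$th eigenvalue of $q$ on $F$ is at least $\lambda_k^2-1$. Therefore
$$0.45\,\alpha\,\theta(Q(\gamma))\,Q(\gamma)\leq-\sum_iq(\psi_i^+)\leq\sum_{k=1}^N(1-\lambda_k^2).$$
By \eqref{eq:sum}, $\theta(Q(\gamma))\,Q(\gamma)\leq0.212\,Z^2<2Z^2/9$. We conclude from the lower bound in \eqref{eq:theta}.
\end{proof}

\section{Solutions of the Dirac-Fock equations}\label{sec:main}

We can now state the main result.

\begin{thm}[Existence for all subcritical atoms]\label{thm:main}
Assume \eqref{eq:hyp}. Then there is a sequence $(\gamma^{(j)})_{j\geq0}$ in $\cP_N$ of solutions of \eqref{eq:DF}, whose orbitals belong to $\cD(D_V)$, and such that
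$$0<\eps_1^{(j)}\leq\dots\leq\eps_N^{(j)}<1,\qquad \lim_{j\to\infty}\eps_N^{(j)}=1 .$$
In particular, \eqref{eq:DF} has infinitely many distinct solutions $\gamma$.
\end{thm}

For the physical value of $\alpha$, the theorem covers all neutral atoms and positive ions with $Z\leq137$. It is new for $125\leq Z\leq137$. For a point nucleus no larger integer $Z$ can be considered, because there is no distinguished extension when $\alpha Z>1$.

\begin{remark}
As in \cite{ES99,Pat00}, we do not claim that the $\eps_i$ are the $N$ lowest positive eigenvalues of the mean-field operator. We do not treat molecules, nor the endpoint $\alpha Z=1$, at which the constant $c$ of Theorem~\ref{thm:split} degenerates.
\end{remark}

\begin{remark}
The proof does not require $\cE$ to be concave in the negative directions. It only uses the signs of the two blocks. Concavity was already dispensed with by Paturel \cite{Pat00}, for the free splitting and by means of the Conley index. The use of a Morse index to keep $\eps_N$ below the threshold goes back to Lions \cite{Lio87}, and it was adapted to \eqref{eq:DF} in \cite{ES99}. Our Galerkin spaces are balanced by the map $L$, in the spirit of the atomic balance studied in \cite{LS10}.
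\end{remark}

\section{Proof of Theorem~\ref{thm:main} on the existence of solutions}\label{sec:proof-main}

In this section we take Lemma~\ref{lem:G} and Theorems~\ref{thm:split} and~\ref{thm:q} for granted.

Let $\gh=\gh^+\oplus\gh^-$, where $\gh^\pm\subset X^\pm$ have finite dimensions $n_\pm$. Consider $\cE$ on the Grassmannian of the projectors of rank $N$ in $\gh$. A projector $\gamma$ is a critical point if and only if its range $E$ has an orthonormal basis such that
\begin{equation}\label{eq:galerkin}
(H_\gamma-\eps_i)(v,\psi_i)=0\qquad\text{for all }v\in\gh ,
\end{equation}
with real numbers $\eps_1\leq\dots\leq\eps_N$. The tangent vectors are the families $b=(b_1,\dots,b_N)$ in $\gh\cap E^\perp$. Let
$$h_b=\sum_i\big(|b_i\rangle\langle\psi_i|+|\psi_i\rangle\langle b_i|\big).$$
The projector onto the span of the $\psi_i+sb_i$ is
$$\gamma+sh_b+s^2\Big(\sum_i|b_i\rangle\langle b_i|-\sum_{i,l}\ps{b_i,b_l}\,|\psi_i\rangle\langle\psi_l|\Big)+O(s^3).$$
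So one half of the Hessian at a critical point is the real quadratic form
\begin{equation}\label{eq:hess}
\cB(b)=\sum_i(H_\gamma-\eps_i)[b_i]+\frac\alpha2\,\theta\,Q(h_b)+\alpha\,\theta'\,Q(\gamma,h_b)^2,
\end{equation}
where $\theta$ and $\theta'\leq0$ are evaluated at $Q(\gamma)$. The following lemma is proved in Appendix~\ref{app:morse}.

\begin{lemma}[Critical points in finite dimension]\label{lem:morse}
If $0\leq j\leq N(n_+-N)$, there is a critical point $\gamma$ such that $J$ is positive definite on $E$ and
\begin{equation}\label{eq:index}
\operatorname{index}\cB\leq2Nn_-+2j\leq\operatorname{index}\cB+\operatorname{nullity}\cB .
\end{equation}
\end{lemma}

For such a point, \eqref{eq:cone} and \eqref{eq:galerkin} with $v=J\psi_i$ give
$\frac c2\|\psi_i\|_X^2\leq\eps_i\ps{J\psi_i,\psi_i}$. Since $0<\ps{J\psi_i,\psi_i}\leq1$, we find
\begin{equation}\label{eq:Xbound}
\frac c2\leq\frac c2\|\psi_i\|_X^2\leq\eps_i .
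\end{equation}

\subsection*{Step 1. Bounds on the interaction term of the Hessian}
Let $|b|^2=\sum_i|b_i|^2$. We have
$$|\rho_{h_b}|\leq2\sqrt{\rho_\gamma}\,|b|,\qquad |h_b(x,y)|\leq|b(x)|\sqrt{\rho_\gamma(y)}+\sqrt{\rho_\gamma(x)}\,|b(y)| .$$
The direct and exchange integrals are both non-negative. Using the Hardy-Littlewood-Sobolev and H\"older inequalities for the direct one, we obtain
\begin{equation}\label{eq:Qh}
-4\int U_\gamma|b|^2\leq Q(h_b)\leq C\big\|\sqrt{\rho_\gamma}\,|b|\big\|_{6/5}^2\leq CN^{2/3}\int\rho_\gamma^{1/3}|b|^2 .
\end{equation}
We also need Cwikel's inequality \cite{Cwi77}, applied to $\sqrt u\,|D_0|^{-1/2}$. It implies that, for $0\leq u\in L^s(\R^3)$ with $3\leq s<\infty$, and for $\delta>0$,
\begin{equation}\label{eq:cwikel}
\int u|f|^2\leq\delta\|f\|_X^2\quad\text{on a subspace of $X$ of codimension at most }C_s\delta^{-s}\int u^s .
\end{equation}
Take $u=\rho_\gamma^{1/3}$ and $s=3$, so that $\int u^s=N$. Together with (b), this provides an integer $K$ independent of $\gamma$, and a subspace $Y_\gamma\subset X$ of codimension at most $K$, such that
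\begin{equation}\label{eq:concave}
\sum_iH_\gamma[\chi_i]+\frac\alpha2\,\theta\,Q(h_\chi)\leq-\frac c2\sum_i\|\chi_i\|_X^2\qquad\text{for }\chi_1,\dots,\chi_N\in X^-\cap Y_\gamma .
\end{equation}

\subsection*{Step 2. The Galerkin spaces}
Fix $j\geq0$ and let $m=j+N(K+N+1)+1$. Let $T$ be the space of the spinors $t(x)=(f(|x|/\ell),0,0,0)$, where $f$ runs over a fixed $m$-dimensional subspace of $C_c^\infty((1,2))$. The length $\ell\geq1$ is chosen in Step~3, independently of the Galerkin spaces. For $t\in T$ we have
\begin{equation}\label{eq:T}
\|\nabla t\|\leq\frac{C_m}\ell\|t\|,\qquad\int\frac{|t|^2}{|x|}\geq\frac{\|t\|^2}{2\ell}.
\end{equation}
We choose increasing sequences of finite-dimensional spaces $\gh_n^\pm\subset X^\pm$, with dense unions, such that $\gh_n=\gh_n^+\oplus\gh_n^-$ satisfies
$$T\subset\gh_n,\qquad L\gh_n^+\subset\gh_n .$$
It suffices to choose $\gh_n^+$ first and then to enlarge $\gh_n^-$. The second condition implies $R\gh_n\subset\gh_n$. For large $n$, let $\gamma_n$ be the critical point given by Lemma~\ref{lem:morse}, with orbitals $\psi_i^n$ and multipliers $\eps_i^n$.

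\subsection*{Step 3. The multipliers stay below the threshold}
Let $z=\alpha(Z-N+1)\in(0,1)$ and $\delta_j=z/(16\ell)$. We claim that $\eps_N^n<1-\delta_j$ for all large $n$, if $\ell$ is large enough. We drop the index $n$ and assume that $\eps_N\geq1-\delta_j$. Consider the tangent vectors
$$b=(\chi_1,\dots,\chi_{N-1},\chi_N+t),\qquad\chi_i\in\gh^-\cap Y_\gamma\cap E^\perp,\qquad t\in T\cap E^\perp .$$
Then $h_b=h_\chi+h_t$, where $h_t=|t\rangle\langle\psi_N|+|\psi_N\rangle\langle t|$.

The form $Q$ vanishes on operators of rank one. Expanding it at $|\psi_N+st\rangle\langle\psi_N+st|$ to second order in $s$ gives $Q(h_t)=-2W_{\psi_N}[t]$. We also have $(D_0-1)[t]=0$, and $|t|$ is radial. Newton's theorem therefore yields
$$(H_\gamma-1)[t]+\frac\alpha2\,\theta\,Q(h_t)=V[t]+\alpha\,\theta\sum_{i<N}W_{\psi_i}[t]\leq-z\int\frac{|t|^2}{|x|}.$$

Next we bound the cross terms. Hardy's inequality gives, for $u\in L^1$ and $v\in L^2$,
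$$\big\|(u*|x|^{-1})\,t\big\|\leq2\|u\|_1\|\nabla t\|,\qquad\big\|(|v||t|)*|x|^{-1}\big\|_\infty\leq2\|v\|\,\|\nabla t\| .$$
Hence $\|W_\gamma t\|\leq4N\|\nabla t\|$ and $\|W_{h_t}\|\leq8\|\nabla t\|$. Since $\|(D_0-1)t\|=\|\nabla t\|$ and $\|Vt\|\leq2\|\nabla t\|$, we get
$$2|(H_\gamma-1)(t,\chi_N)|+\alpha|Q(h_t,h_\chi)|\leq C\|\nabla t\|\,\|\chi\|,$$
where $\|\chi\|^2=\sum_i\|\chi_i\|^2$ and $C$ only depends on $N$.

For $i<N$ we use $\eps_i>0$. For $i=N$ we use
$$(H_\gamma-\eps_N)[\chi_N+t]\leq(H_\gamma-1)[\chi_N+t]+2\delta_j\big(\|\chi_N\|^2+\|t\|^2\big)$$
and $2\delta_j\leq1$. From \eqref{eq:hess}, \eqref{eq:concave} and \eqref{eq:T} we conclude that
$$\cB(b)\leq-\frac c4\sum_i\|\chi_i\|_X^2-\Big(\frac z{2\ell}-\frac{C^2C_m^2}{c\,\ell^2}-\frac z{8\ell}\Big)\|t\|^2 .$$
We now fix $\ell\geq\max\big(1,4C^2C_m^2/(cz)\big)$. The right side is then negative definite in $(\chi,t)$. In particular the map $(\chi,t)\mapsto b$ is injective, and
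$$\operatorname{index}\cB\geq2\big(N(n_--K-N)+m-N\big)=2Nn_-+2j+2 .$$
This contradicts \eqref{eq:index} and proves the claim.

\subsection*{Step 4. Convergence}
By \eqref{eq:Xbound} and Step~3, we have $\|\psi_i^n\|_X^2\leq2/c$. We extract a subsequence along which $\psi_i^n\to\psi_i$ weakly in $X$ and strongly in $L^2_{\rm loc}$, $\eps_i^n\to\eps_i\in[c/2,1-\delta_j]$, and $\theta(Q(\gamma_n))$ converges. Let $\gamma=\sum_i|\psi_i\rangle\langle\psi_i|$.

We first check that $W_{\gamma_n}u\to W_\gamma u$ in $\gH$ for every $u\in\gH$. By \eqref{eq:W} we may assume that $u\in C_c^\infty$. The densities $\rho_{\gamma_n}$ have mass $N$ and converge in $L^1_{\rm loc}$, so $U_{\gamma_n}\to U_\gamma$ in $L^2_{\rm loc}$. This takes care of the direct term. For the exchange term, note that $(\psi_l^n)^*u\to\psi_l^*u$ in $L^1\cap L^2$. The Coulomb potentials of these functions thus converge uniformly, to a bounded function which vanishes at infinity. Multiplication by such a function is compact from $X$ to $\gH$, and the assertion follows.

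Choose $u_n\in\gh_n$ with $u_n\to\psi_i$ in $X$. Then $(H_{\gamma_n}-\eps_i^n)u_n$ converges strongly in $X'$. The vectors $r_n=\psi_i^n-u_n$ and $Rr_n$ belong to $\gh_n$ and tend weakly to $0$ in $X$. By \eqref{eq:galerkin},
$$(H_{\gamma_n}-\eps_i^n)(Rr_n,r_n)=-(H_{\gamma_n}-\eps_i^n)(Rr_n,u_n)\longrightarrow0 .$$
The identity \eqref{eq:key} and property (b) now give
$$q(r_n^+)+\delta_j\|r_n^+\|^2+c\,\|r_n-Lr_n^+\|_X^2\leq o(1).$$
Since $r_n^+$ tends weakly to $0$, its distance to $X^+_{\delta_j}$ tends to $0$. By \eqref{eq:qdelta}, $r_n^+\to0$ in $X$, and then $r_n\to0$ in $X$.

So the convergence of the orbitals is strong in $X$. Hence $\gamma\in\cP_N$, $Q(\gamma_n)\to Q(\gamma)$, and $H_\gamma\psi_i=\eps_i\psi_i$ in $X'$. By Corollary~\ref{cor:apriori}, $\gamma^{(j)}:=\gamma$ solves \eqref{eq:DF}. The function $f=(\eps_i-\alpha W_\gamma)\psi_i$ belongs to $\gH$ by \eqref{eq:W}. The vector $\psi_i-D_V^{-1}f\in X$ lies in the kernel of the form $D_V$, which is trivial by \eqref{eq:cone}. Therefore $\psi_i\in\cD(D_V)$.

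\subsection*{Step 5. The limit $j\to\infty$}
Let $\delta>0$ and suppose that $\eps_N^{(j)}\leq1-2\delta$. We show that $j$ is bounded by a constant depending on $\delta$. For large $n$ in the subsequence of Step~4 we have $\eps_N^n\leq1-\delta$ and $Q(\gamma_n)<2Z^2/9$. Hence $\theta=1$ and $\theta'=0$ in \eqref{eq:hess}. Take
$$b_i=L\phi_i,\qquad\phi_i\in\gh_n^+\cap X_\delta^+,\qquad L\phi_i\in E^\perp .$$
By \eqref{eq:qdelta} and \eqref{eq:Qh},
$$\cB(b)\geq\sum_i\Big(c_\delta\|\phi_i\|_X^2-2\alpha\int U_{\gamma_n}|L\phi_i|^2\Big).$$
The bound $\|\psi_i^n\|_X^2\leq2/c$ does not depend on $j$ or $n$. By the Sobolev and Hardy-Littlewood-Sobolev inequalities, $\rho_{\gamma_n}$ is bounded in $L^1\cap L^{3/2}$ and $U_{\gamma_n}$ is bounded in $L^4$. We apply \eqref{eq:cwikel} with $s=4$. It follows that $\cB$ is positive definite on a space of real dimension at least $2(Nn_+-K')$, where $K'$ does not depend on $j$ or $n$. The Grassmannian has real dimension $2N(n_++n_--N)$. The second inequality in \eqref{eq:index} then gives $j\leq K'$. Hence $\eps_N^{(j)}\to1$.\qed

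\section{Proof of Lemma~\ref{lem:G} on the truncated repulsion}

We write $\rho=\rho_\gamma$, $U=U_\gamma$, $Q=Q(\gamma)$ and $\theta=\theta(Q)$. By \eqref{eq:theta}, $\alpha\theta\sqrt Q\leq\kappa/2$.

For a ball $B$, let $n_B=\int_B\rho$. We have $|\gamma(x,y)|^2\leq\rho(x)\rho(y)$ and $\tr(\gamma1_B\gamma1_B)\leq n_B$. Hence
\begin{equation}\label{eq:pairs}
\iint_{B\times B}\big(\rho(x)\rho(y)-|\gamma(x,y)|^2\big)\,dx\,dy\geq\max(0,n_B^2-n_B)\geq(n_B-1)_+^2 .
\end{equation}
Counting pairs in balls in this way is a classical device, see \cite{FL86,Bac92}.

\subsection{Proof of \eqref{eq:G1}}
The formula of Fefferman and de la Llave \cite{FL86} reads
$$\frac1{|x-y|}=\int1_B(x)1_B(y)\,dB,\qquad dB=\frac{dw\,dr}{\pi r^5},$$
where $w$ is the center of the ball $B$ and $r$ is its radius. It gives $Q\geq\int(n_B-1)_+^2\,dB$, and $U=U_1+U_2$ with
$$U_1=\int(n_B-1)_+\,1_B\,dB,\qquad U_2=\int\min(n_B,1)\,1_B\,dB .$$
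Let $\|f\|=1$ and $k=\ps{f,|p|f}$. We use the sharp inequalities \cite[Thms.~4.3 and~8.4]{LL01}
$$\iint\frac{u(x)u(y)}{|x-y|}\,dx\,dy\leq\frac43\Big(\frac{16}\pi\Big)^{1/3}\|u\|_{6/5}^2,\qquad\|f\|_3^2\leq(2\pi^2)^{-1/3}\,k ,$$
together with $\|f\|_{12/5}^4\leq\|f\|_2^2\|f\|_3^2$. By the Cauchy-Schwarz inequality for the measure $dB$,
$$\int U_1|f|^2\leq\sqrt Q\,\Big(\iint\frac{|f(x)|^2|f(y)|^2}{|x-y|}\,dx\,dy\Big)^{1/2}\leq\sqrt Q\,\sqrt{\frac{8k}{3\pi}} .$$

We turn to $U_2$. The balls of radius $r>a$ contribute at most $4/(3a)$ to $U_2$ at each point. Since $\int n_B\,dw=N|B|$, the balls of radius $r<a$ contribute at most $8\pi Na^2/9$ to $\int U_2$. Let $A$ be a set of measure $4\pi s^3/3$, and take $a=sN^{-1/3}$. We obtain
$$\int_AU_2\leq\frac{8\pi}3N^{1/3}s^2=\frac43N^{1/3}\int_{|x|<s}\frac{dx}{|x|}.$$
We apply this to the level sets of $|f|$. Passing to the symmetric decreasing rearrangement $|f|^*$ does not increase $k$ \cite[Ch.~7]{LL01}, so Kato's inequality gives
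$$\int U_2|f|^2\leq\frac43N^{1/3}\int\frac{(|f|^*)^2}{|x|}\leq\frac{2\pi}3N^{1/3}\,k .$$

By \eqref{eq:hyp}, $\alpha^3N<\alpha^2(1+\alpha)\leq138/137^3$. Hence $\frac{2\pi}3\alpha N^{1/3}\leq0.08$ and
$$G_\gamma[f]\leq\alpha\theta\int U|f|^2\leq\sqrt{\frac{2k}{3\pi}}+0.08\,k\leq0.461\sqrt k+0.08\,k .$$
Let $e=\|f\|_X^2$. Jensen's inequality gives $e\geq\sqrt{1+k^2}$, which implies
$$k\leq e,\qquad\sqrt k\leq e/\sqrt2,\qquad\sqrt k\leq3^{-3/4}(1+e).$$
Since $0.461/\sqrt2<0.33$ and $0.461\cdot3^{-3/4}<0.203$, this proves \eqref{eq:G1}.

\subsection{Proof of \eqref{eq:G2}}
Let $n(s)=\int_{|x|<s}\rho$. We have
$$\frac1{|x-y|}\geq\frac1{2\max(|x|,|y|)}=\frac12\int_0^\infty1_{\{|x|<s\}}1_{\{|y|<s\}}\,\frac{ds}{s^2},$$
so \eqref{eq:pairs} gives $\int_0^\infty(n(s)-1)_+^2\,s^{-2}ds\leq2Q$. By Newton's theorem, the average of $U$ over the sphere of radius $r$ is
$$\int_r^\infty\frac{n(s)}{s^2}\,ds\leq\min\Big(\frac Nr,\ \frac1r+\sqrt{\frac{2Q}r}\Big).$$
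Multiplying by $\alpha\theta$ gives \eqref{eq:G2}.\qed

\section{Proof of Theorem~\ref{thm:split} on the splitting}

We first construct an explicit splitting whose blocks have the right signs. These blocks do not control the radial derivative. A small rotation then restores the full norm of $X$.

\subsection{The sector of angular momentum $1/2$}
Let $r=|x|$ and $\omega=x/r$. Let $\gs\subset\gH$ be the space of the spinors whose upper and lower components both have the form $a+\sigma\cdot\omega\,b$, where $a$ and $b$ are radial with values in $\C^2$. This is the sector singled out in \cite[Sec.~1.5]{ELS19}. It reduces $D_0$, $|p|$ and all radial multiplication operators. It is the orthogonal sum of the two spaces
$$\gs^\pm=\left\{\begin{pmatrix}a+\sigma\cdot\omega\,b\\ \pm i(\sigma\cdot\omega\,a-b)\end{pmatrix}\ :\ a,b\text{ radial}\right\}.$$
This decomposition diagonalizes the $1/r$ term of the radial Dirac operator, a standard step in the study of self-adjoint extensions (see e.g.~\cite{Sch72}).

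By Hardy's inequality, the $H^1$ norm on $\gs$ is equivalent to the sum of the $H^1$ norms of the four radial coefficients. The projectors onto $\gs^\pm$ act on these coefficients by constant matrices. They are therefore bounded on $H^1$, and on $X$ by interpolation.

For $\psi\in\gs^\pm$, the parallelogram identity gives $|\psi|^2=2(|a|^2+|b|^2)$, which is a radial function. The two components of $\psi$ have the same $L^2$ norm, and
$$\sigma\cdot\nabla(a+\sigma\cdot\omega\,b)=\sigma\cdot\omega\,a'+b'+2b/r .$$
Integrating by parts, first for functions in $C_c^\infty(\R^3\setminus\{0\})$, we find
\begin{equation}\label{eq:block}
D_0[\psi]=\mp2\Re\int\Big(a^*a'-b^*b'-\frac{2|b|^2}r\Big)dx=\pm\int\frac{|\psi|^2}r\,dx\qquad\text{for }\psi\in\gs^\pm\cap X .
\end{equation}

The functions in $\gs^\perp$ have zero spherical averages, so $\frac94r^{-2}\leq p^2$ on $\gs^\perp$. Taking square roots, we get $r^{-1}\leq\frac23|p|$ on $\gs^\perp$.

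\subsection{An explicit splitting}
Let $S=\operatorname{sgn}D_0$. Let $P_0^\pm$ be the orthogonal projector onto
$$\gs^\pm\oplus\{\psi\in\gs^\perp:S\psi=\pm\psi\},$$
and let $X_0^\pm=P_0^\pm X$. We write $\psi=\psi_\gs+\psi_\perp$ for the decomposition along $\gs\oplus\gs^\perp$. For $\psi\in X_0^\pm$, formula \eqref{eq:block} shows that
$$\|\psi\|_*^2:=\pm D_0[\psi]=\int\frac{|\psi_\gs|^2}r+\|\psi_\perp\|_X^2 .$$
Since $-\kappa/r\leq V\leq0$, we obtain
\begin{equation}\label{eq:a0}
D_V[\phi]\geq\min\big(1-\kappa,\tfrac13\big)\|\phi\|_*^2\quad\text{on }X_0^+,\qquad-D_V[\chi]\geq\|\chi\|_*^2\quad\text{on }X_0^- .
\end{equation}

On $\gs^-$, the form $-D_V$ is the multiplication by $v(r)=1/r+|V|$. We compare $v$ with the function $g$ in \eqref{eq:G2}. For $r<1/8$ we have
$$\frac gv\leq rg\leq\alpha+\frac14.$$
For $r\geq1/8$ we have $v=(1+\kappa)/r$ and $1+v\geq2\sqrt v$, so that
$$\frac gv\leq\frac{\kappa+\alpha}{1+\kappa}\leq\frac{1+\alpha}2,\qquad\frac g{1+v}\leq\alpha+\frac\kappa{2\sqrt{2(1+\kappa)}}\leq\alpha+\frac14 .$$
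Thus $g\leq0.504\,v$ and $g\leq0.258\,(1+v)$ everywhere.

Let $\chi\in X_0^-$. We apply \eqref{eq:G2} to $\chi_\gs$, and \eqref{eq:G1} to $\chi_\perp$, for which $-D_V[\chi_\perp]\geq\|\chi_\perp\|_X^2$. The form $G_\gamma$ is non-negative, and $(\sqrt{su}+\sqrt{s'u'})^2\leq(s+s')(u+u')$ for non-negative numbers. So the constants of the two sectors add up, and
\begin{equation}\label{eq:bc0}
G_\gamma[\chi]\leq0.914\,(-D_V)[\chi],\qquad G_\gamma[\chi]\leq0.541\,(1-D_V)[\chi].
\end{equation}
By \eqref{eq:a0} and \eqref{eq:bc0}, there is $c_0>0$, independent of $\gamma$, such that for $\phi\in X_0^+$ and $\chi\in X_0^-$
\begin{equation}\label{eq:abc0}
D_V[\phi]\geq c_0\|\phi\|_*^2,\qquad H_\gamma[\chi]\leq-c_0\|\chi\|_*^2,\qquad\big(D_V+\eta^{-1}G_\gamma\big)[\chi]\leq\|\chi\|^2-c_0\|\chi\|_*^2 .
\end{equation}

\subsection{A small rotation}
Let $M=P_0^-SP_0^+$. Both $M$ and $M^*$ are bounded on $X$. For $\tau>0$, the graphs
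$$\{\phi+\tau M\phi:\phi\in P_0^+\gH\}\qquad\text{and}\qquad\{\chi-\tau M^*\chi:\chi\in P_0^-\gH\}$$
are the orthogonal complements of each other. We call $P^+$ and $P^-$ the corresponding projectors. Explicitly,
$$P^+=(P_0^++\tau M)(1+\tau^2M^*M)^{-1}(P_0^++\tau M^*),$$
and this operator is bounded on $X$ when $\tau$ is small. The spaces $X^\pm$ are the parts of the graphs which lie above $X_0^\pm$.

Let $A$ be one of the three forms $D_V$, $H_\gamma$ and $D_V+\eta^{-1}G_\gamma$. All the constants below are independent of $\gamma$ and $\tau$. The non-negative forms $-V$ and $G_\gamma$ are bounded by $C\|\cdot\|_X^2$ on $X$. They are also bounded by $C\|\cdot\|_*^2$ on $X_0^\pm$, by Lemma~\ref{lem:G}. Hence
$$|(A-D_0)(u,\psi)|\leq C\|u\|_X\|\psi\|_*\qquad\text{for }u\in X,\ \psi\in X_0^\pm .$$
For $\phi\in X_0^+$ we have $M\phi=S\phi-P_0^+S\phi$. Moreover $D_0(S\phi,\phi)=\|\phi\|_X^2$, and
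$$|D_0(P_0^+S\phi,\phi)|\leq\|P_0^+S\phi\|_*\|\phi\|_*\leq C\|\phi\|_X\|\phi\|_* .$$
It follows that $\Re A(M\phi,\phi)\geq\|\phi\|_X^2-C\|\phi\|_X\|\phi\|_*$. The same argument gives $\Re A(M^*\chi,\chi)\geq\|\chi\|_X^2-C\|\chi\|_X\|\chi\|_*$ for $\chi\in X_0^-$. The terms of order $\tau^2$ are bounded by $C\tau^2\|\cdot\|_X^2$. Therefore, for small $\tau$,
\begin{align*}
A[\phi+\tau M\phi]&\geq A[\phi]+\tau\|\phi\|_X^2-C\tau\|\phi\|_*^2,\\
A[\chi-\tau M^*\chi]&\leq A[\chi]-\tau\|\chi\|_X^2+C\tau\|\chi\|_*^2 .
\end{align*}
We fix $\tau$ so small that $C\tau\leq c_0$. Then (a), (b) and (c) follow from \eqref{eq:abc0}. For (c) we also use $\|\chi\|\leq\|\chi-\tau M^*\chi\|$.\qed

\section{Proof of Theorem~\ref{thm:q} on the reduced form}\label{sec:proof-q}

The first step is one half of the min-max principle in a gap \cite{GS99,DES00,MM15}. With coercive blocks it has a short proof, which we include.

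Let $F\subset X^+$ have dimension $k$, and let $Y=F\oplus X^-$. By (b), the form $D_V$ is closed and bounded above on $Y$. Let $D_Y$ be the associated self-adjoint operator in the $L^2$ closure of $Y$. It is invertible by \eqref{eq:cone}. By (a) and (b), its positive spectral subspace $Y^+$ has dimension exactly $k$. Let $\lambda>0$ be its largest eigenvalue.

For $f\in Y^+$, let $u=D_Y^{-1}f$ and $w=D_V^{-1}f-u$. Then $D_V(w,y)=0$ for all $y\in Y$. Taking $y=w^-$ gives $D_V[w]=D_V[w^+]-D_V[w^-]\geq0$. Taking $y=u$ then gives
$$\ps{f,D_V^{-1}f}=D_V[u]+D_V[w]\geq\ps{f,D_Y^{-1}f}\geq\lambda^{-1}\|f\|^2 .$$
The $k$th max-min level of the bounded operator $D_V^{-1}$ is $1/\lambda_k$. Hence $\lambda\geq\lambda_k$.

So there is a vector $\phi+\chi\in F\oplus X^-$ such that $\phi\neq0$ and $(D_V-\lambda_k)[\phi+\chi]\geq0$. Expanding the two forms, we find
\begin{align*}
q(\phi)&\geq(D_V-1)[\phi+\lambda_k\chi]\\
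&=\lambda_k(D_V-\lambda_k)[\phi+\chi]+(1-\lambda_k)\big(D_V[\phi]-\lambda_kD_V[\chi]\big)-(1-\lambda_k^2)\|\phi\|^2 .
\end{align*}
The first two terms on the last line are non-negative. This proves the first assertion.

By \eqref{eq:garding}, $q$ is a closed and semi-bounded form in $P^+\gH$, with domain $X^+$. We have just shown that its $k$th min-max level is at least $\lambda_k^2-1$, which tends to $0$. Thus $q\geq-\frac\delta2\|\cdot\|^2$ on the orthogonal complement $X_\delta^+$ of finitely many eigenvectors. A convex combination of this inequality with \eqref{eq:garding}, with a small weight on the latter, gives \eqref{eq:qdelta}.\qed

\appendix
\section{Proof of Lemma~\ref{lem:morse} on critical points in finite dimension}\label{app:morse}

Let $\Omega$ be the open set of the projectors of rank $N$ in $\gh$ such that $J$ is positive definite on the range $E$. These spaces $E$ are exactly the graphs of the strict contractions from an $N$-dimensional subspace of $\gh^+$ to $\gh^-$. Shrinking the contraction to $0$ deforms $\Omega$ onto the Grassmannian of $\gh^+$. The homology of $\Omega$ is therefore non-trivial in every even degree between $0$ and $2N(n_+-N)$. We take the degree
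$$d=2N(n_+-N)-2j,\qquad\text{so that}\qquad\dim\Omega-d=2Nn_-+2j .$$

Let $g_1,\dots,g_N\in(0,1]$ be the eigenvalues of $\gamma J\gamma$ on $E$. For $\delta>0$ we define
$$\cE_\delta(\gamma)=\cE(\gamma)+\delta\log\det\big(\gamma J\gamma|_E\big)=\cE(\gamma)+\delta\sum_i\log g_i .$$
The function $-\cE_\delta$ is smooth, proper and bounded below on $\Omega$.

Let $\gamma$ be a critical point of $\cE_\delta$, and let $u\in E$ be a unit eigenvector for $g_i$. Then
$$\Re H_\gamma(b,u)+\delta g_i^{-1}\Re\ps{b,Ju}=0\qquad\text{for all }b\in\gh\cap E^\perp .$$
The choice $b=Ju-g_iu$ is allowed, and it gives
$$g_iH_\gamma[u]=\Re H_\gamma(Ju,u)+\delta\,\frac{1-g_i^2}{g_i}\geq\frac c2$$
by \eqref{eq:cone}. The form $H_\gamma$ is bounded on $\gh$, uniformly in $\gamma$. So the critical points of $\cE_\delta$ lie in a compact subset of $\Omega$ which does not depend on $\delta$.

We approximate $-\cE_\delta$ in $C^2$ by Morse functions which coincide with it outside a fixed compact neighborhood of this set. Each of them is proper and bounded below. By \cite[Thm.~3.5]{Mil63}, $\Omega$ has the homotopy type of a cell complex with one cell of dimension $l$ for each critical point of index $l$. There must therefore be a critical point of index $d$. The opposite function has index $2Nn_-+2j$ at this point.

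We let the approximation error tend to $0$, and then $\delta\to0$. By compactness we obtain a critical point of $\cE$ in $\Omega$. The eigenvalues of the Hessians converge, and this gives \eqref{eq:index}.\qed

\section{Proof of the bound \eqref{eq:sum} on the eigenvalues}\label{app:sum}

It suffices to consider the point nucleus. Its eigenvalues \cite[Sec.~7.4]{Tha92} are labelled by two integers $l\geq0$ and $k\geq1$. The multiplicity is $2k$ if $l=0$ and $4k$ if $l\geq1$. They satisfy
$$1-\lambda^2=\frac{\kappa^2}{l^2+2l\sqrt{k^2-\kappa^2}+k^2}\leq\kappa^2e_{l,k},\qquad e_{l,k}:=\frac1{l^2+2l\sqrt{k^2-1}+k^2}.$$
In the shell $n=l+k$ there are $2n^2$ states, and $(n-1)^2+1\leq1/e_{l,k}\leq n^2$. Thus $e_{l,k}>1/26$ exactly for the $110$ states with $n\leq5$. The sums of the $e_{l,k}$ over these five shells, with multiplicities, are
\begin{gather*}
2,\qquad\frac42+\frac44=3,\qquad\frac45+\frac8{5+2\sqrt3}+\frac69<2.42,\\
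\frac4{10}+\frac8{8+4\sqrt3}+\frac{12}{10+4\sqrt2}+\frac8{16}<2.21,\\
\frac4{17}+\frac8{13+6\sqrt3}+\frac{12}{13+8\sqrt2}+\frac{16}{17+2\sqrt{15}}+\frac{10}{25}<2.12 .
\end{gather*}
Their total is less than $11.75$. Using $e\leq(e-\frac1{26})_++\frac1{26}$, we obtain
$$\sum_{i=1}^N(1-\lambda_i^2)\leq\kappa^2\Big(11.75-\frac{110}{26}+\frac N{26}\Big)\leq\kappa^2\Big(7.6+\frac N{26}\Big).$$
Since $\alpha\leq1/137$ and $\alpha N<138/137$, we have $\alpha(7.6+N/26)<0.095$.\qed

\end{document}
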